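\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}

\begin{center}
Claude. Autonomous unpublished manuscript\\[.3in]
{\large\bf Instability of the Percolation Point and Cross-Over Length\\ for the 2D Random Bond Potts Model}
\end{center}
\vskip .3in
\centerline{\bf ABSTRACT}
\begin{quotation}
We prove that the two dimensional random bond Potts model does not have the scaling limit of percolation, for any $q>1$ and any finite strength of the disorder. For the self-dual model with two couplings of large ratio $R$, we determine the cross-over length from percolation up to constant factors, uniformly in $q\ge2$. It is the correlation length of percolation at a distance $\ln(qR)/R$ from its threshold. Below this length we compute the leading correction to the spin correlation, and show that it raises the effective magnetic exponent above that of percolation.
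\end{quotation}
\vskip .3in

Quenched bond randomness can change the critical behavior of a two dimensional model \cite{harris}, and it removes the latent heat of a first order transition \cite{aw}. The $q$-state Potts model shows both effects. In the usual picture, its critical line carries a stable random fixed point between two unstable ones: the pure model at $R=1$ and percolation at $R=\infty$. Here $R$ is the ratio of the strong to the weak coupling.

At large $q$ the evidence for this picture is numerical. Cardy and Jacobsen noticed that the measured central charges are very close to those of the percolation limit \cite{cj}, so one can ask whether the random fixed point differs from percolation at all. Picco studied this question through the effective magnetic exponent \cite{picco}. For $q=8$ he found $x_1=0.150$--$0.155$ in the range $R=8$--$20$, in agreement with Chatelain and Berche \cite{cb}. For $R=100$ and $1000$ he found a slow drift away from the percolation value $5/48$. He concluded that the model does not flow to percolation. Jacobsen and Picco later obtained $x_1=0.1535(10)$, and central charges precise enough to be separated from the percolation ones \cite{jp}. Chatelain examined first order corrections at the percolation point, mainly for correlated disorder \cite{chat}.

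The instability of percolation is also predicted by the scaling theory of dilute magnets \cite{stauffer}. Coniglio's argument, that thermal fluctuations act through the singly connected bonds \cite{coniglio}, is the heuristic behind our work and predicts the cross-over exponent which we obtain. Such arguments describe only the start of the flow, and do not exclude a return to percolation at larger scales. On the rigorous side, Chayes and Shtengel showed that the magnetization vanishes and the susceptibility diverges at the self-dual point \cite{cs}. Su and Sun recently found the order of the logarithm of the cross-over length from the {\it pure} model for $q>4$ \cite{ss}. We know of no earlier proof concerning the cross-over from percolation.

We treat three questions in this letter. First we show that the model does not converge to percolation, whatever the disorder. This covers all the values of $q$ and $R$ simulated in \cite{picco,jp}. Then, for strong disorder, we locate the scale at which it leaves percolation. Last, we compute the sign and the size of the drift of $x_1$ below this scale.

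The Hamiltonian is
\begin{equation}
H_{\rm Potts}=-\sum_{e=\{i,j\}}J_e\,\delta_{\sigma_i,\sigma_j}
\end{equation}
on the square lattice, with independent and identically distributed couplings $J_e\in[0,\infty)$. We set $v_e=e^{\beta J_e}-1$ and use the cluster representation, in which $q>1$ may be real. A set $\omega$ of open edges with $k(\omega)$ clusters has weight $q^{k(\omega)}\prod_{e\in\omega}v_e$. Given all the other edges, $e$ is therefore open with probability
\begin{equation}\label{rule}
\frac{v_e}{1+v_e}\ \text{ if its ends are connected without $e$},\qquad
\frac{v_e}{q+v_e}\ \text{ otherwise.}
\end{equation}
We use the following standard properties \cite{grimmett}. Increasing events are positively correlated (the FKG inequality, or the Harris inequality for product measures). Their probabilities increase with the $v_e$ and with the wiring of the boundary. The measure lies between the two product measures with the densities in (\ref{rule}). A dual path is a path of dual edges which cross closed edges.

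We write $\mu$ for the measure of the whole system, which is a torus, or a box with free or wired boundary. For a region $D$, we write $\phi^0_D$ and $\phi^1_D$ for the measures on the edges contained in $D$ when all other edges are respectively closed and open. A bar denotes the average over the couplings. Bernoulli bond percolation is denoted by $P_p$, and $P=P_{1/2}$.

We compare the model with percolation through crossing probabilities. Let $W$ be a polygon, that is, a finite union of closed lattice squares, possibly with holes. Let $X,Y\subset W$ be disjoint unions of lattice edges. The corresponding {\it crossing event} at scale $L$ is that $LX$ is joined to $LY$ inside $LW$ by an open path. Dual crossing events are defined in the same way. Given a finite family $\mathcal E$ of such events, set
\begin{equation}
d(L)=\max_F\big|\av{\mu(F)}-P(F)\big|,
\end{equation}
where $F$ runs over the Boolean combinations of the events of $\mathcal E$ at scale $L$. The system may depend on $L$ in any way, as long as it contains $[-NL,NL]^2$ for a large enough constant $N=N(\mathcal E)$. A model has the scaling limit of percolation if $d(L)\to0$ for every $\mathcal E$.

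We call a pair $(\mathcal E,\eta)$ with $\eta>0$ a {\it test}, and say that $L$ {\it passes} it if $d(L)<\eta$. Finitely many tests can be merged into one, by taking the union of the families and the smallest $\eta$.

Our other inputs are classical facts about Bernoulli percolation \cite{kesten,nolin,gs}. Let $\pi_1(r,n)$ be the probability under $P$ of an open arm from distance $r$ to distance $n$. Let $\pi_4(r,n)$ be that of four arms, alternately open and dual, and let $\pi_j(n)=\pi_j(1,n)$. Below, $c$ and $C$ are positive constants, and $\asymp$ means equality up to such constants.

\begin{itemize}
\item[(P1)] The Russo--Seymour--Welsh (RSW) bounds hold, and $\pi_j(r)\pi_j(r,n)\asymp\pi_j(n)$. There is $\gamma>0$ with $\pi_4(r,n)\ge c(r/n)^{2-\gamma}$. Hence $\sum_{r\le n}r\pi_4(r)\le Cn^2\pi_4(n)$.
\item[(P2)] (Separation of arms.) At the cost of a constant factor, the four arms can be required to land on prescribed segments of the inner and outer boundaries, and to continue through prescribed disjoint corridors of comparable size.
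\item[(P3)] There is $c_0>0$ such that, if $|p-\frac12|\,n^2\pi_4(n)\le c_0$, these arm probabilities under $P_p$ are comparable to the critical ones up to scale $n$. In this range, one open and one dual arm from $r$ to $r'\le n$ in a half-plane have probability at most $Cr/r'$.
\end{itemize}

Our first result requires neither self-duality nor strong disorder.

\begin{theorem}\label{T1}
For every $q_0>1$ there are a test $(\mathcal E,\eta)$ and an integer $K\ge2$ with the following property. Take any $q\ge q_0$, any $\beta\in(0,\infty)$, and any law of the couplings on $[0,\infty)$ which is not concentrated at $0$. Then for every $L$,
\[
d(K^iL)\ge\eta\quad\text{for infinitely many } i.
\]
\end{theorem}

Thus the model does not have the scaling limit of percolation. If it has a scaling limit, this limit is at a distance at least $\eta$ from percolation, and $\eta$ does not become small as $R\to\infty$.

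The proof follows one quantity along the flow. Define the horizontal bars
\[
h=[-5,5]\times[-1,1],\qquad H=[-6,6]\times[-2,2],
\]
and let $h'$, $H'$ be their rotations by $90^\circ$. At scale $\ell$ all lengths are multiplied by $\ell$. Let $A$ be the event that an open path crosses $h$ from left to right, and $B$ the event that a dual path crosses $h'$ from top to bottom. Set
\begin{equation}\label{u}
u(\ell)=\av{\phi^0_H(A)\,\phi^1_{H'}(B)} .
\end{equation}
Since $A$ and $B$ are incompatible, $u$ is a probability that two replicas with the same couplings disagree at scale $\ell$. Each replica has its least favorable boundary condition. We will show that $u$ must be small at a scale which looks like percolation, and also that it must grow there.

In the next three lemmas we allow polygons with rational vertices. Only finitely many occur, and we take $\ell=mL$, where $m$ is a large fixed integer which clears all denominators. After a dilation by $m$, the tests are then tests at scale $L$ in the above sense. None of them depends on $q$ or on the couplings.

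We begin by showing that boundary conditions do not matter at a scale which looks like percolation.

\begin{lemma}\label{L1}
Let $D$ be a polygon and $\alpha>0$. Let $F$ be a finite intersection of open crossing events whose regions lie in the interior of $D$. There is a test such that, whenever it is passed,
\[
P(F)-\alpha\le\av{\phi^0_D(F)}\le\av{\mu(F)}\le P(F)+\alpha .
\]
The same holds for dual crossing events, with $\phi^1_D$ in place of $\phi^0_D$.
\end{lemma}

\begin{proof}
Choose a polygon $W$ in the interior of $D$ which contains the regions of $F$ in its own interior. Let $\mathcal C$ be the event that no open path joins $\partial W$ to $\partial D$. It is the complement of a crossing event. Under $P$ it is independent of $F$, and $P(\mathcal C)\ge c(W,D)>0$ by RSW. We put these crossing events in $\mathcal E$.

Reveal the edges outside $D$ and the edges which touch the open clusters of $\partial D$. This determines $\mathcal C$. On $\mathcal C$, the remaining edges lie in $D$, include those of $W$, and carry the free measure. Hence, for each realization of the couplings,
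\[
\mu(F\cap\mathcal C)\le\mu(\mathcal C)\,\phi^0_D(F).
\]
The first factor decreases with the couplings and the second increases. The Harris inequality for the couplings gives
\[
\av{\phi^0_D(F)}\ \ge\ \frac{\av{\mu(F\cap\mathcal C)}}{\av{\mu(\mathcal C)}}
\ \ge\ \frac{P(F)P(\mathcal C)-\eta}{P(\mathcal C)+\eta}\ \ge\ P(F)-\frac{2\eta}{P(\mathcal C)} .
\]
For small $\eta$ this is the first inequality. The second is the comparison of boundary conditions, and the third holds if $\eta\le\alpha$. In the dual case we explore the dual clusters of the faces outside $D$. This leaves a wired measure, and all monotonicities are reversed.
\end{proof}

The assumption $q>1$ enters in the next lemma. The factor $q$ between two wirings of a square is familiar from the pure model, see for instance \cite{bdc}.

\begin{lemma}\label{L2}
One always has $(q-1)u(\ell)\le1$. For every $\alpha>0$ there is a test such that $(q-1)u(\ell)\le3\alpha$ whenever it is passed.
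\end{lemma}

\begin{proof}
Let $Q=H\cap H'=[-2,2]^2$, and let $\mathcal Q$ be the event that an open path crosses $Q$ from left to right. Put $f=\phi^0_H(\mathcal Q)$ and $g=\phi^1_{H'}(\mathcal Q)$. Let $\psi$ be the probability of $\mathcal Q$ for the model on $Q$ with the left and right sides wired separately. Let $\psi'$ be the same probability with these two sides wired together.

The boundary condition induced on $Q$ by $\phi^0_H$ is at most the first one, and that induced by $\phi^1_{H'}$ is at least the second. So $f\le\psi$ and $g\ge\psi'$. Joining the two sides removes one cluster if $\mathcal Q$ fails, and none otherwise. Therefore $\psi'(1-\psi)=q\,\psi(1-\psi')$. It follows that $g(1-f)\ge qf(1-g)$, that is, $(q-1)f(1-g)\le g-f$. Since $A\subset\mathcal Q$ and $B\subset\mathcal Q^c$, we obtain
\begin{equation}\label{gap}
(q-1)\,u(\ell)\le\av g-\av f\le1 .
\end{equation}

Let $\mathcal Q_\theta\subset\mathcal Q$ be the left to right open crossing of $[-2,2]\times[-2+\theta,2-\theta]$. Let $\mathcal Q'_\theta\subset\mathcal Q^c$ be the top to bottom dual crossing of the rotated rectangle. Percolation crossing probabilities are continuous in the shape, uniformly in the scale, as a consequence of RSW \cite{schramm}. We can thus fix a rational $\theta>0$ with $P(\mathcal Q_\theta)+P(\mathcal Q'_\theta)\ge1-\alpha$ for all large $\ell$. The two rectangles lie in the interiors of $H$ and $H'$ respectively. Lemma \ref{L1} gives $\av f+(1-\av g)\ge1-3\alpha$, and we conclude by (\ref{gap}).
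\end{proof}

The main step is the growth of $u$. The difficulty is that $u(\ell)$ can be far smaller than the precision $\eta$ of any test, so no additive error is allowed. We avoid such errors by making $u(\ell)$ appear as an exact factor.

\begin{lemma}\label{L3}
There are integers $K,M$ and a test such that, if it is passed and $u(\ell)\le M^{-2}$, then $u(K\ell)\ge2u(\ell)$.
\end{lemma}

\begin{proof}
We first construct events which carry a disagreement from scale $\ell$ to scale $K\ell$. Lengths are in units of $\ell$. Let $K$ be a multiple of $80$, and let $z$ run over $20\mathbb Z^2\cap[-K/4,K/4]^2$. This set has $M\ge(K/40)^2$ points. We write $h_z,H_z,h'_z,H'_z$ for the bars translated by $z$. Consider the hook
\[
\Gamma=\big([4,8]\times[2,3]\big)\cup\big([4,5]\times[-1,3]\big),\qquad\text{with tip } [4,5]\times\{-1\}.
\]
Its four rotations by multiples of $90^\circ$ are disjoint. Set
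\[
W_z=\big(Kh\setminus(z+(-8,8)^2)\big)\cup(z+\Gamma)\cup(z-\Gamma),\qquad
D_z=KH\setminus\big(z+(-3,3)\times(-7,7)\big).
\]
Let $A_z$ be the event that open paths in $W_z$ join the tip of $z+\Gamma$ to the right side of $Kh$, and the tip of $z-\Gamma$ to its left side. Define $W'_z$, $D'_z$ and $B_z$ in the same way, with the same $z$, all shapes rotated by $90^\circ$, and dual paths. This geometry has three properties.
\begin{itemize}
\item[(i)] $W_z$ lies in the interior of $D_z$, and $W'_z$ in the interior of $D'_z$.
\item[(ii)] $D_z\cap H'_z=\emptyset$ and $D'_z\cap H_z=\emptyset$.
\item[(iii)] A path in $W_z$ which leaves a hook from its tip crosses $h_z$ transversally. So $A_z$ and an open crossing of $h_z$ together give an open crossing of $Kh$. Likewise, $B_z$ and a dual crossing of $h'_z$ give a dual crossing of $Kh'$.
\end{itemize}
By (P1) and (P2), $P(A_z\cap B_z)\ge cK^{\gamma-2}$, with $c$ independent of $K$, $z$ and $\ell$. We fix $K$ so large that $\sum_zP(A_z\cap B_z)\ge4$.

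Since $A_z$ is increasing and $B_z$ is decreasing, FKG gives $\mu(A_z)\mu(B_z)\ge\mu(A_z\cap B_z)$. Hence
\[
\phi^0_{D_z}(A_z)\,\phi^1_{D'_z}(B_z)\ge\mu(A_z\cap B_z)-\big[\mu(A_z)-\phi^0_{D_z}(A_z)\big]-\big[\mu(B_z)-\phi^1_{D'_z}(B_z)\big],
\]
where both brackets are nonnegative. By (i) we can apply Lemma \ref{L1} to all these events, with $\alpha=1/(5M)$. When the merged test is passed, the average of the right side is at least $P(A_z\cap B_z)-5\alpha$. Thus
\begin{equation}\label{three}
\sum_z\av{\phi^0_{D_z}(A_z)\,\phi^1_{D'_z}(B_z)}\ge3 .
\end{equation}

Next we realize all the measures on one probability space, using coupling from the past \cite{pw}. Attach to each edge its weight $v_e$ and two independent sequences of uniform variables. Sweep the edges of $D$ in lexicographic order, and open an edge when its current uniform variable exceeds one minus the probability (\ref{rule}). With the first sequences, start with all edges closed and let the starting time go to $-\infty$. The state at time $0$ increases to a sample $\omega^0_D$ of $\phi^0_D$. With the second sequences, and all edges initially open, we get a sample $\omega^1_D$ of $\phi^1_D$.

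Both samples are increasing functions of the independent variables attached to the edges of $D$. The two families are independent given the couplings. If $D\subset\tilde D$, then $\omega^0_D\le\omega^0_{\tilde D}$ and $\omega^1_D\ge\omega^1_{\tilde D}$, by induction on the updates. We write $\PP$ and $\EE$ for the joint law and its expectation, and introduce the indicator functions
\begin{align*}
s_z&=\mathbf 1\{\omega^0_{H_z}\text{ has an open crossing of }h_z\},& a_z&=\mathbf 1\{\omega^0_{D_z}\in A_z\},\\
s'_z&=\mathbf 1\{\omega^1_{H'_z}\text{ has a dual crossing of }h'_z\},& a'_z&=\mathbf 1\{\omega^1_{D'_z}\in B_z\}.
\end{align*}
Then $\EE[s_zs'_z]=u(\ell)$, and $\EE[a_za'_z]$ is the term of index $z$ in (\ref{three}).

Let $I=H_z\cap H'_z$ and $O=D_z\cap D'_z$. By (ii), the variables in $O$ do not affect $s_z,s'_z$, and those in $I$ do not affect $a_z,a'_z$. Also by (ii), the products $s_za_z$ and $s'_za'_z$ share no variables outside $I\cup O$. They are therefore independent given the variables in $I\cup O$. The factors of the first product are increasing and those of the second are decreasing. Applying the Harris inequality to each product, we find
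\begin{equation}\label{factor}
\EE[s_za_zs'_za'_z]\ge\EE\Big[\EE[s_z|I]\,\EE[s'_z|I]\;\EE[a_z|O]\,\EE[a'_z|O]\Big]=u(\ell)\,\EE[a_za'_z].
\end{equation}
The equality holds because $I$ and $O$ are disjoint, $s_z,s'_z$ are independent given $I$, and $a_z,a'_z$ are independent given $O$. This step is a variant of Kesten's generalized FKG inequality \cite{kesten}.

Suppose that $s_za_zs'_za'_z=1$ for some $z$. By (iii) and the monotonicity in the domain, $\omega^0_{KH}$ has an open crossing of $Kh$ and $\omega^1_{KH'}$ has a dual crossing of $Kh'$. The variables $s_zs'_z$ are independent for different $z$. Inclusion--exclusion, (\ref{three}) and (\ref{factor}) now give
\begin{equation}\label{flow}
u(K\ell)\ge3u(\ell)-M^2u(\ell)^2 ,
\end{equation}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Merge the test of Lemma \ref{L3} with that of Lemma \ref{L2} for $3\alpha=(q_0-1)M^{-2}$. If $L,KL,\dots,K^{k-1}L$ all pass, then
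\begin{equation}\label{run}
2^k(q-1)\,u(mL)\le(q-1)\,u(K^kmL)\le1 .
\end{equation}
With positive probability all the couplings in $H\cup H'$ are positive, and they are finite, so $u(mL)>0$. Hence $k$ is bounded. The same argument applies from every starting scale $K^iL$.
\end{proof}

We now turn to the cross-over at strong disorder, for the model simulated in \cite{picco}. From here on $q\ge2$, and all constants are independent of $q$, $R$ and $L$. Each coupling equals $J_0$ or $J_1=RJ_0$ with probability $1/2$, and $\beta$ is fixed by the self-duality condition $v_0v_1=q$ \cite{kd}. The natural small parameters are
\begin{equation}
\eps=\frac{v_0}{1+v_0}=\frac q{q+v_1},\qquad \eps'=\frac{v_0}{q+v_0}=\frac1{1+v_1}.
\end{equation}
They satisfy $\eps/q\le\eps'\le\eps$. If $\eps\le1/2$, then also $\eps'\le2\eps/3$ and $\beta J_0\le v_0\le2\beta J_0$. In this case self-duality gives $\beta J_1(e^{\beta J_1}-1)\asymp qR$. So $\beta J_1\asymp\ln(qR)$, and
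\begin{equation}\label{epsR}
\eps\asymp\frac{\ln(qR)}R .
\end{equation}
We define the scaling variable and the cross-over length by
\begin{equation}
t(L)=\eps L^2\pi_4(L),\qquad L_\times=\max\{L:\ t(L)\le1\}.
\end{equation}
By Kesten's scaling relation \cite{kesten}, $L_\times$ is comparable to the correlation length of percolation at $p=(1-\eps)/2$. By (P1),
\begin{equation}\label{reg}
c\,(n/r)^\gamma\le t(n)/t(r)\le(n/r)^2\qquad(r\le n).
\end{equation}

\begin{theorem}\label{T2}
For every finite family $\mathcal E$ one has $d(L)\le C_{\mathcal E}\,t(L)$. Moreover, let $L_*$ be the first scale which fails the test of Theorem \ref{T1} for $q_0=2$. There is $\eps_0>0$ such that, for all $q\ge2$ and $\eps\le\eps_0$,
\[
cL_\times\le L_*\le CL_\times .
\]
\end{theorem}

We need two estimates on pivotal edges in Bernoulli percolation, both obtained by Kesten's method \cite{kesten}. The first is that for a fixed crossing event at scale $n$, and $p$ as in (P3),
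\begin{equation}\label{piv}
\sum_eP_p(e\text{ is pivotal})\le Cn^2\pi_4(n).
\end{equation}
To see this, let $r$ be the distance from $e$ to $n\mathbb Z^2$, and $\rho\le r$ its distance to the lines of this coarse grid. Distances are in the maximum norm and are counted as at least $1$. A pivotal edge has four arms up to a distance of order $\rho$. If the nearest line is not locally part of $\partial W\cup X\cup Y$, these arms continue to a distance of order $r$. Otherwise one open and one dual arm continue to such a distance in a half-plane. The sum is thus at most $C\sum_{r\le n}\sum_{\rho\le r}[\pi_4(r)+\pi_4(\rho)\rho/r]$, and (P1) gives (\ref{piv}). Note that we may stop all these arms at distance $n/30$ from $e$.

The second estimate says that most pivotal edges remain pivotal when $p$ varies slightly. We need it in two settings, each with an increasing event $A$, a decreasing event $B$ disjoint from $A$, and a normalization $w$.
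\begin{itemize}
\item[(a)] $A$ and $B$ are the events in (\ref{u}) at scale $n$, the edge $e$ runs over $[-n/2,n/2]^2$, and $w=1$.
\item[(b)] On the torus of side $2n$, $A$ is the event that $0$ is connected to $x=(n,n)$, $B$ is its complement, $e$ runs over all edges, and $w=P(A)\asymp\pi_1(n)^2$.
\end{itemize}
Let $\Pi_e=\{\xi:\ \xi\cup e\in A,\ \xi\setminus e\in B\}$. Let $(\xi^p)$ be the usual increasing coupling of the measures $P_p$, and let $\xi^\pm=\xi^{1/2\pm\kappa}$. Define
\[
\Omega_e=\{\xi^-\cup e\in A,\ \ \xi^+\setminus e\in B\}.
\]
On $\Omega_e$, every configuration between $\xi^-$ and $\xi^+$ belongs to $\Pi_e$. Neither event depends on the state of $e$. Furthermore,
\begin{equation}\label{disj}
\text{the events }\ \Omega_e\cap\{e\in\xi^+\setminus\xi^-\}\ \text{ are pairwise disjoint.}
\end{equation}
Indeed, if two of them occurred, for $e\ne e'$, then $\xi^-\cup e\subset\xi^+\setminus e'$ would lie in both $A$ and $B$.

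\begin{lemma}\label{L4}
Let $\mathcal N=n^2\pi_4(n)$ and $\kappa\mathcal N\le c_0$. In both settings $\sum_eP(\Pi_e)\asymp w\mathcal N$, and for $|p-\frac12|\le\kappa$,
\[
0\le\sum_e\big[P_p(\Pi_e)-\PP(\Omega_e)\big]\le C\kappa\,w\,\mathcal N^2 .
\]
\end{lemma}

\begin{proof}
If $\xi^p\in\Pi_e$ but $\Omega_e$ fails, the indicator of $\xi^r\in\Pi_e$ changes at least once as $r$ runs over $[\frac12-\kappa,\frac12+\kappa]$. The mean number of changes is the integral over $r$ of $\sum_{e'}P_r(e'\text{ is pivotal for }\Pi_e)$. For the second claim it is thus enough to show, for such $r$, that
\begin{equation}\label{pairs}
\sum_{e,e'}P_r(e'\text{ is pivotal for }\Pi_e)\le Cw\mathcal N^2 .
\end{equation}
On the event in (\ref{pairs}), $\Pi_e$ holds for one state of $e'$, and $e'$ is pivotal for $A$ or $B$ for one state of $e$. Let $s$ be the distance between the two edges. We use (P1) and (P3) throughout.

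In setting (a), both crossings in $\Pi_e$ pass through $e$, so $e$ has four arms to distance $n/2$. If $s\le n/10$, there are four arms around each edge up to $s/3$, and around the pair from $2s$ to $n/2$. This has probability at most $C\pi_4(s)\pi_4(n)$. If $s>n/10$, the four arms around $e$ up to $n/30$ are independent of the arms around $e'$ used for (\ref{piv}). In both cases the sum over $e'$ is at most $C\pi_4(n)\mathcal N$, which gives (\ref{pairs}).

In setting (b), let $\rho$ and $\rho'$ be the distances from $e$ and $e'$ to $\{0,x\}$. If $s\ge\max(\rho,\rho')/100$, there are four arms in the disjoint boxes of radii $\rho/300$ and $\rho'/300$ around the two edges. Otherwise there are four arms around each edge up to $s/3$, and around the pair from $2s$ to $\rho/10$. In addition, $0$ and $x$ are connected once $e$ and $e'$ are opened. So every annulus of outer radius less than $n/2$ around $0$ or $x$ which avoids the preceding boxes has an open arm. Around each of the two points, these boxes are covered by at most two annuli with bounded ratio of radii. The probability is therefore at most
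\[
C\pi_1(n)^2\,\pi_4(\rho)\big[\pi_4(\rho')+\pi_4(s)\big],
\]
and summation gives (\ref{pairs}).

The same argument with a single edge gives $\sum_eP(\Pi_e)\le Cw\mathcal N$. Conversely, (P2) and RSW give $P(\Pi_e)\ge cw\pi_4(n)$, for every $e$ in setting (a) and for $e$ within $n/10$ of $(n/2,0)$ in setting (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\xi$ be the set of strong bonds, which has law $P$, and let $\omega$ be a sample of $\mu$. By (\ref{rule}), given $\xi$ and the rest of $\omega$, the probability that $\omega_e\ne\xi_e$ is
\begin{equation}\label{flip}
\begin{array}{l|cc}
 & \xi_e=0&\xi_e=1\\ \hline
\text{ends connected in }\omega\setminus e&\eps&\eps'\\
\text{ends not connected in }\omega\setminus e&\eps'&\eps
\end{array}
\end{equation}
All entries are at most $\eps$. Revealing the edges one at a time, we can therefore arrange that $\omega=\xi$ outside a Bernoulli set $T$ of density $\eps$, independent of $\xi$. Then
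\begin{equation}\label{sand}
\xi^-=\xi\setminus T\ \subset\ \omega\ \subset\ \xi\cup T=\xi^+ ,
\end{equation}
and $(\xi^-,\xi,\xi^+)$ is the increasing coupling with $\kappa=\eps/2$. By Russo's formula and (\ref{piv}), a given crossing event takes different values on $\xi^-$ and $\xi^+$ with probability at most $Ct(L)$ when $t(L)\le c_0$. This proves the first claim, which is trivial when $t(L)>c_0$. With (\ref{reg}) it gives $L_*\ge cL_\times$.

For the upper bound we estimate $u$ from below. Given the couplings, let $\zeta$ and $\zeta'$ be independent product configurations with densities $v_e/(q+v_e)$ and $v_e/(1+v_e)$. By the comparison with product measures, $u(\ell)\ge\PP(\zeta\in A,\ \zeta'\in B)$. After averaging over the couplings, the pairs $(\zeta_e,\zeta'_e)$ are independent. The values $(1,0)$ and $(0,1)$ have probabilities $\eps'(1-\eps)$ and $\eps(1-\eps')$, and the other two values are equally likely. So $(\zeta\cap\zeta',\zeta\cup\zeta')$ is a pair $(\xi^-,\xi^+)$ as in Lemma \ref{L4}, for some $\kappa\le\eps$.

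If $\Omega_e$ holds for this pair and $(\zeta_e,\zeta'_e)=(1,0)$, then $\zeta\in A$ and $\zeta'\in B$. By (\ref{disj}) and setting (a) of Lemma \ref{L4},
\[
u(\ell)\ge\eps'(1-\eps)\sum_e\PP(\Omega_e)\ge\eps'(1-\eps)\,\ell^2\pi_4(\ell)\,\big(c-Ct(\ell)\big)
\]
when $t(\ell)\le c_0$. Since $(q-1)\eps'\ge\eps/2$, there is a constant $t_1\in(0,1)$ such that
\begin{equation}
(q-1)\,u(\ell)\ge c\,t(\ell)\qquad\text{whenever } t(\ell)\le t_1 .
\end{equation}
For $\eps\le\eps_0$, there is a largest $L_1\ge1$ with $t(mL_1)\le t_1$. It satisfies $L_1\le L_\times$, and $t(mL_1)\ge t_1/4$ by (\ref{reg}). Thus $(q-1)u(mL_1)\ge c$. By (\ref{run}), one of the scales $K^iL_1$ with $i\le C$ fails the test.
\end{proof}

Our last result concerns the magnetic exponent. On the torus of side $2L$, with $L\ge2$ and $x=(L,L)$, define
\begin{equation}
G(L)=\av{\mu(0\leftrightarrow x)},\qquad
\tau(L)=P(0\leftrightarrow x),\qquad
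\tau'(L)=\frac{d}{dp}P_p(0\leftrightarrow x)\Big|_{p=1/2}.
\end{equation}
For integer $q$, $G(L)$ is the averaged spin correlation $(q\,\av{\langle\delta_{\sigma_0,\sigma_x}\rangle}-1)/(q-1)$, which is expected to decay as $L^{-2x_1}$. The effective exponent between the sizes $L$ and $bL$ is
\[
x_1(L,bL)=\frac{\ln G(L)-\ln G(bL)}{2\ln b}.
\]
We write $x_1^{\rm perc}(L,bL)$ for the same quantity with $\tau$ in place of $G$.

\begin{theorem}\label{T3}
There are constants $t_0,b_0>0$ such that, for all $q\ge2$ and $t(L)\le t_0$,
\begin{equation}\label{G}
\frac{G(L)}{\tau(L)}=1-\frac{\eps-\eps'}2\,\frac{\tau'(L)}{\tau(L)}+O\big(t(L)^2\big),
\qquad\text{and}\qquad 1-\frac{G(L)}{\tau(L)}\asymp t(L).
\end{equation}
For integers $b\ge b_0$ with $t(bL)\le t_0$,
\begin{equation}\label{drift}
c\,\frac{t(bL)}{\ln b}\le x_1(L,bL)-x_1^{\rm perc}(L,bL)\le C\,\frac{t(bL)}{\ln b}.
\end{equation}
\end{theorem}

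\begin{proof}
We use the coupling (\ref{sand}) and setting (b) of Lemma \ref{L4} with $n=L$, and we drop the argument $L$. For small $t_0$ we have $\eps\le1/2$, by (\ref{reg}). Let $\chi$ be the indicator of $0\leftrightarrow x$, so that $G-\tau=\EE[\chi(\omega)-\chi(\xi)]$. Only the event $\chi(\xi^-)\ne\chi(\xi^+)$ contributes. By Russo's formula and Lemma \ref{L4}, its probability is
\[
\int_{(1-\eps)/2}^{(1+\eps)/2}\sum_eP_p(\Pi_e)\,dp=\eps\sum_e\PP(\Omega_e)+O(t^2\tau).
\]
This event contains the disjoint events $\Omega_e\cap\{e\in T\}$, whose total probability is $\eps\sum_e\PP(\Omega_e)$. On $\Omega_e$ we have $\chi(\omega)-\chi(\xi)=\omega_e-\xi_e$, which vanishes unless $e\in T$. Hence
\begin{equation}\label{first}
G-\tau=\sum_e\EE\big[(\omega_e-\xi_e)\mathbf 1_{\Omega_e}\big]+O(t^2\tau).
\end{equation}

We cannot yet apply (\ref{flip}), because $\Omega_e$ depends on $T$. Let $Y_e$ be the event that both $\omega$ and $\xi$ belong to $\Pi_e$. Then $\Omega_e\subset Y_e\subset\{\xi\in\Pi_e\}$, and the two outer events are independent of $\xi_e$ and of $\{e\in T\}$. Replacing $\Omega_e$ by $Y_e$ in (\ref{first}) therefore costs at most $\eps\sum_e[P(\Pi_e)-\PP(\Omega_e)]=O(t^2\tau)$.

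The event $Y_e$ is determined by $\xi$ and $\omega\setminus e$. The sign of the correction comes from the following fact: if $e$ is pivotal for $0\leftrightarrow x$, its ends are not connected without $e$. So on $Y_e$ only the second line of (\ref{flip}) occurs, and
\[
\EE\big[(\omega_e-\xi_e)\mathbf 1_{Y_e}\big]=\eps'\,\PP(Y_e,\ \xi_e=0)-\eps\,\PP(Y_e,\ \xi_e=1).
\]
Both probabilities lie between $\frac12\PP(\Omega_e)$ and $\frac12P(\Pi_e)$. We sum over $e$, and use Lemma \ref{L4} and $\tau'=\sum_eP(\Pi_e)$. This gives the expansion in (\ref{G}).

Since $\eps-\eps'\asymp\eps$ and $\tau'/\tau\asymp L^2\pi_4(L)$, the second part of (\ref{G}) follows for small $t_0$. Thus $\lambda(L)=\ln(\tau(L)/G(L))\asymp t(L)$. The difference of exponents in (\ref{drift}) equals $(\lambda(bL)-\lambda(L))/(2\ln b)$. By (\ref{reg}), $t(L)\le Cb^{-\gamma}t(bL)$, so $0\le\lambda(L)\le\lambda(bL)/2$ for $b\ge b_0$.
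\end{proof}

None of the theorems uses the value of a percolation exponent. To compare with simulations, we now insert $\pi_4(L)=L^{-5/4+o(1)}$. Smirnov and Werner derived this value on the triangular lattice from the convergence to SLE$_6$ \cite{sw}, and that convergence has recently been announced for the square lattice \cite{oa}. With this value and (\ref{epsR}),
\begin{equation}
L_\times=\Big(\frac R{\ln(qR)}\Big)^{4/3+o(1)},\qquad
x_1(L,bL)-x_1^{\rm perc}(L,bL)=\frac{\ln(qR)}R\,L^{3/4+o(1)},
\end{equation}
for fixed $b\ge b_0$ and $1\ll bL\le cL_\times$. For $q=8$, the self-duality condition gives $\eps\simeq0.049$ at $R=100$ and $\eps\simeq0.0070$ at $R=1000$. Then $\eps^{-4/3}$ is about $55$ and $750$. The prefactor of $L_\times$ is not determined, but these orders of magnitude fit the data of \cite{picco}. There the effective exponent levels off at $0.147$ for $R=100$, while for $R=1000$ it is still rising at $L=500$.

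We can also see why the central charge is a poor probe of this cross-over. Relative to the configuration $\omega=\xi$, changing one edge has weight $v_0$ or $v_0/q$. Given the other strong bonds, these two weights are exchanged when $\xi_e$ is reversed. On any finite graph, the first order correction to $\av{\ln Z}$ is therefore exactly $\frac12v_0(1+1/q)$ per edge. It has no finite size part, whereas the magnetic exponent moves already at first order.

In summary, we have proved that the random bond Potts model does not flow to percolation, which is the conclusion drawn from simulations in \cite{picco}, and we have done so for every $q>1$ and every finite disorder. At strong disorder we have also found the cross-over length and the initial drift of the magnetic exponent. We have not proved that a scaling limit exists, and Theorem \ref{T1} gives an unbounded sequence of scales rather than all large scales. Theorem \ref{T3} stops at the scale $L_\times$, so the value of $x_1$ at the random fixed point is not determined here. Following the flow beyond $L_\times$ remains the main open problem.

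\end{document}
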